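\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the Filipuk--Halburd theorem on movable algebraic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Filipuk and Halburd proved that if the equation $y''=\sum_{n=0}^N a_n(z)y^n$ has a formal Puiseux series solution for every possible singular leading term, then these series converge and describe every movable singularity at the end of a curve of finite length. We give a short proof of their whole theorem that quotes nothing beyond Cauchy's existence theorem. Eliminating the position of the singularity from the formal series gives two approximate first-order equations $y'\approx p^\pm(z,y)$. The product $(y'-p^+)(y'-p^-)$, with $p^\pm$ cut off where $y$ is small, satisfies a linear differential inequality along the given curve. The curve is never deformed, the equation is not normalized, no resonance condition is calculated, and the parity of $N$ plays no part.
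\end{abstract}

\section{Introduction}

The only result on differential equations that we take for granted is Cauchy's theorem, in the form that includes a locally uniform radius of convergence (see, e.g., \cite{hille}).

\begin{theorem} (Cauchy)
\label{cauchy}
Let $f:G\to\mathbb{C}^k$ be analytic on a neighbourhood $G$ of $(x_0,w_0)\in\mathbb{C}\times\mathbb{C}^k$. There is an $\eta>0$ such that, for every $(x_1,w_1)$ close enough to $(x_0,w_0)$, the problem
$$
dw/dx=f(x,w),\qquad w(x_1)=w_1,
$$
has exactly one solution analytic at $x_1$, and this solution extends analytically to the disc $|x-x_0|<\eta$ with its graph in $G$.
\end{theorem}

Further away, a solution may become singular at points where the equation is perfectly regular. For instance, $y''=\frac34y^5$ has the solutions $y=c(1-c^2z)^{-1/2}$, with a branch point whose position depends on $c$. A singularity of this kind is called \textit{movable}. Our subject is the movable singularities of
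\begin{equation}
\label{ode}
y''=P(z,y):=\sum_{n=0}^Na_n(z)y^n,\qquad N\ge2,
\end{equation}
and our aim is a simple proof of the following result from \cite{fh}.

\begin{theorem} (Filipuk and Halburd)
\label{main}
Let $a_0,\ldots,a_N$ be analytic on a domain $\Omega$ in which $a_N$ has no zeros. Assume that, whenever $z_0\in\Omega$ and
\begin{equation}
\label{c0}
c_0^{N-1}=\frac{2(N+1)}{(N-1)^2a_N(z_0)},
\end{equation}
equation \eqref{ode} has a formal solution
\begin{equation}
\label{series}
y=\sum_{j=0}^\infty c_j(z-z_0)^{\frac{j-2}{N-1}}.
\end{equation}
Then the following hold.
\begin{enumerate}
\item
Given $c_0$ satisfying \eqref{c0} and $\beta\in\mathbb{C}$, exactly one formal solution \eqref{series} has $c_{2N+2}=\beta$.
\item
Each of these series converges for small $z-z_0\neq0$.
\item
Let $\gamma$ be a curve ending at $z_0$ along which, endpoint included, the $a_n$ are analytic and $a_N\ne0$. Let $y$ be a solution of \eqref{ode} that continues analytically along $\gamma$ up to the endpoint but is singular there. If $\gamma$ has finite length, then on a final arc of $\gamma$ the solution is the sum of a convergent series \eqref{series}.
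\item
If a solution that is singular at the end of such a curve has no expansion \eqref{series} there, then the curve has infinite length and $z_0$ is an accumulation point of singularities of the form \eqref{series}.
\end{enumerate}
\end{theorem}

Accumulation is understood as in \cite{fh}: every disc about $z_0$ contains a segment $[z_1,z_2]$, with $z_1\in\gamma$, such that continuing $y$ along $\gamma$ to $z_1$ and then along the segment leads to a singularity of the form \eqref{series} at $z_2$.

Theorem \ref{main} contains the fact that all solutions of the first and second Painlev\'e equations are meromorphic. Direct proofs of this, completing Painlev\'e's argument, were given by Hukuhara (see \cite{ot}), Hinkkanen and Laine \cite{hl}, Steinmetz \cite{steinmetz}, Hu and Yan \cite{hy03} and Shimomura \cite{sh03}. Shimomura \cite{sh07,sh08} went on to treat two families of equations \eqref{ode} with branched solutions. The proof in \cite{fh} belongs to this tradition and has the following steps.
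\begin{itemize}
\item[\textit{i.}]
The equation is brought to a normal form.
\item[\textit{ii.}]
An approximate first integral $W$ is sought with $N-1$ unknown coefficient functions. These are found from a recurrence relation, and the formal series are used to show that the obstructions vanish, separately for even and odd $N$.
\item[\textit{iii.}]
An integral representation and an integration by parts show that $W$ is bounded, provided that $y$ stays away from $0$.
\item[\textit{iv.}]
To meet this proviso, $\gamma$ is deformed around possibly infinitely many places where $y$ is small, without making its length infinite. For this step \cite{fh} refers to \cite{sh03}.
\item[\textit{v.}]
The definition of $W$ is solved for $y'$ to obtain coordinates in which the equation is regular at $y=\infty$, again separately for even and odd $N$.
\end{itemize}
Kecker \cite{kecker} extended this scheme to polynomial Hamiltonian systems, and his paper carries out the deformation in detail. Kecker and Filipuk \cite{kf} instead find the regular coordinates by cascades of blow-ups and then examine $W$ and $W'/W$ in the resulting charts.

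The proof below omits steps \textit{i} and \textit{iv}. It obtains what is needed from the other three by using one identity, equation \eqref{q}, for the difference between $y'$ and a truncation $p^\pm$ of its expansion in powers of $y^{-1/2}$. Two devices make this possible. The first is to define $W$ as the product of the two differences $y'-p^\pm$, so that there is nothing to solve for. The second is to multiply $p^\pm$ by a smooth cut-off function of $|y|$. This destroys the analyticity of $W$, which is not needed, and removes its pole at $y=0$, which was the only reason for deforming the curve. We have not seen either device used for this problem.

The other ingredients are known. Inverting and truncating a formal solution in order to find regular coordinates and prove convergence is the method of Hu and Yan \cite{hy13}, who treat Laurent series. It is closely related to the expansions of the Hamilton--Jacobi equation used by Ercolani and Siggia \cite{es}. Differential inequalities for energy-like functions appear in \cite{steinmetz,dj,kf}. Taking a negative power of $y$ as the independent variable at a branch point follows Shimomura \cite{sh07}. The short arguments for parts 1 and 4 are those of \cite{fh} and Smith \cite{smith} respectively, and are included for completeness.

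Section 2 proves part 1 and constructs $p^\pm$. Parts 3 and 2 are proved in section 3, and part 4 in section 4. Section 5 illustrates the construction on the first Painlev\'e equation.

\section{Formal series solutions}

Throughout we write $m=N-1$. A prime always denotes the total derivative with respect to $z$.

\subsection{The recurrence relation}
\label{sect-rec}

\noindent{\bf Proof of theorem \ref{main}, part 1}

Denote the position of the singularity by $\alpha$, put $z=\alpha+t^m$, and substitute
\begin{equation}
\label{Y}
Y=\sum_{j=0}^\infty c_jt^{j-2},\qquad c_0\ne0,
\end{equation}
into \eqref{ode}. The coefficient of $t^{j-2N}$ in $Y''$ is $(j-2)(j-N-1)c_j/m^2$. In $P(z,Y)$ it is $a_N(\alpha)c_0^N$ when $j=0$, which gives \eqref{c0}. When $j\ge1$ it is $Na_N(\alpha)c_0^{N-1}c_j$ plus terms involving only earlier coefficients. So the remaining equations are
\begin{equation}
\label{rec}
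(j+N-1)(j-2N-2)\,c_j=F_j,\qquad j\ge1,
\end{equation}
where $F_j$ is a polynomial in $c_0,\ldots,c_{j-1}$ and the Taylor coefficients of the $a_n$ at $\alpha$. Thus $c_0$ determines $c_1,\ldots,c_{2N+1}$, and the hypothesis of the theorem says precisely that $F_{2N+2}=0$. We may then give $c_{2N+2}$ any value $\beta$, after which \eqref{rec} determines the rest.
\hfill$\Box$

\vskip 5mm

If $\beta$ is fixed and $c_0$ depends analytically on $\alpha$, then by \eqref{rec} so do all the $c_j$ and $F_j$. In particular, the identity $F_{2N+2}=0$ persists when the $a_n$ are continued analytically along a curve on which $a_N\ne0$. In parts 3 and 4 we may therefore assume that $z_0\in\Omega$.

\subsection{Eliminating the position of the singularity}
\label{sect-elim}

Fix a disc $D\subset\Omega$ and a number $\beta$. Choose an analytic function $\lambda$ on $D$ with $\lambda^{2m}=m^2a_N/(2N+2)$, and let $Y$ be the formal solution \eqref{Y} with $c_0=\lambda(\alpha)^{-2}$ and $c_{2N+2}=\beta$. Then $Y=U^{-2}$, where
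$$
U=\lambda(\alpha)t+\cdots
$$
is a formal power series in $t$ whose coefficients are analytic for $\alpha\in D$.

We wish to express $Y'$ in terms of $z$ and $U$. Consider formal Laurent series $f=\sum_{k\ge k_0}f_k(z)u^k$ with coefficients analytic on $D$, and write $f=O(u^k)$ if no power below $u^k$ occurs. Thinking of $y$ as $u^{-2}$, we regard $P$ as such a series and set $f_y=-\frac12u^3f_u$. Let
$$
f^*=\sum_k f_k(\alpha+t^m)\,U^k,
$$
where each $f_k$ is expanded in its Taylor series about $\alpha$. The substitution $f\mapsto f^*$ respects sums and products, and the chain rule reads
\begin{equation}
\label{chain}
(f^*)'=(f_z)^*+(f_y)^*\,Y'.
\end{equation}
It takes $f_k(z)u^k$ to $f_k(\alpha)\lambda(\alpha)^kt^k$ plus higher powers of $t$, and $\lambda$ has no zeros. Solving for the $f_k$ one at a time, we see that every formal Laurent series in $t$ with coefficients analytic on $D$ equals $f^*$ for exactly one $f$.

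In particular, $Y'=-\frac2m\lambda^{-2}t^{-N-1}+\cdots$ equals $\hat p^{\,*}$ for a unique series
$$
\hat p=b(z)u^{-N-1}+\cdots,\qquad b=-2\lambda^m/m.
$$
By \eqref{chain}, $P^*=Y''=(\hat p_z+\hat p\hat p_y)^*$, and therefore $P=\hat p_z+\hat p\hat p_y$.

Now write $\hat p=p+e$, where the Laurent polynomial $p$ consists of the terms of degree less than $2N$ and $e=O(u^{2N})$. Since $(u^k)_y=-\frac k2u^{k+2}$, the error caused by this truncation is
$$
r:=P-p_z-pp_y=e_z+\tfrac12\big(e\,(\hat p+p)\big)_y=O(u^{N+1}).
$$

Multiplying $\lambda$ by $\exp(\pi{\rm i}/m)$ changes the sign of $b$. We thus have two Laurent polynomials $p^\pm=\pm bu^{-N-1}+\cdots$, with errors $r^\pm$. Put $\sigma=p^++p^-$ and $\delta=p^+-p^-$. Subtracting the definitions of $r^\pm$ gives
$$
\tfrac12(\sigma\delta)_y=r^--r^+-\delta_z=O(u^{-N-1}),
$$
so $\sigma\delta=O(u^{-N-3})$. As $\delta=2bu^{-N-1}+\cdots$, it follows that $\sigma=O(u^{-2})$, and hence $\sigma_y=O(1)$. We record what has been shown.

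\begin{lemma}
\label{plemma}
Under the hypothesis of theorem \ref{main}, for every disc $D\subset\Omega$ there are Laurent polynomials $p^\pm=\pm b(z)u^{-N-1}+O(u^{-N})$ in $u=y^{-1/2}$, with coefficients analytic on $D$ and $b$ nowhere zero, such that
$$
r^\pm:=P-p^\pm_z-p^\pm p^\pm_y=O(u^{N+1})
\qquad\mbox{and}\qquad
(p^++p^-)_y=O(1).
$$
\end{lemma}

All the expressions in the lemma are finite sums. The symbols $O$ are therefore genuine estimates, uniform for $0<|u|\le1$ and $z$ in a compact subset of $D$.

\section{Singularities at the end of finite length curves}

Let $y$ be a solution of \eqref{ode} and, where $y\ne0$, let $u$ be a branch of $y^{-1/2}$. Put $q^\pm=y'-p^\pm(z,u)$. For either sign we have $q'=P-p_z-p_y(p+q)$, that is,
\begin{equation}
\label{q}
q'=r-p_yq.
\end{equation}
The coefficient $p_y$ is large when $y$ is large. Its large part cancels in the derivative of $q^+q^-$, which will give a bounded function. It also cancels in the derivative of $pq$, which will give a regular system.

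\subsection{A bounded product}

Let $\gamma$ be a curve of finite length $L$ that lies in $D$ together with its endpoints, parametrized by arc length $s$. Suppose that $y$ continues analytically along $\gamma$ for $0\le s<L$. We treat all quantities as functions of $s$, so $\gamma$ may intersect itself. On each maximal interval where $y\ne0$, choose $u=y^{-1/2}$ continuously. Fix a smooth function $\chi:\mathbb{R}\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and define
\begin{equation}
\label{W}
W=\big(y'-\chi(|y|)\,p^+\big)\big(y'-\chi(|y|)\,p^-\big),
\end{equation}
where $\chi p^\pm$ means $0$ when $y=0$. This is a locally Lipschitz function on $[0,L)$. We claim that, for almost every $s$,
\begin{equation}
\label{ineq}
|dW/ds|\le C(1+|W|).
\end{equation}
Here and below, $C$ stands for various constants independent of $s$.

Where $|y|>2$ we have $W=q^+q^-$, and \eqref{q} gives
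$$
W'=-\sigma_yW+r^+q^-+r^-q^+.
$$
The smaller of $|q^+|$ and $|q^-|$ is at most $|W|^{1/2}$, and $q^--q^+=\delta$, so both are at most $|W|^{1/2}+|\delta|$. By lemma \ref{plemma}, $\sigma_y$, $r^\pm$ and $r^\pm\delta$ are bounded, and \eqref{ineq} follows.

Where $|y|\le2$, the second derivative $y''=P(z,y)$ is bounded. So are $\chi p^\pm$ and their first partial derivatives in $z$, ${\rm Re}\,y$ and ${\rm Im}\,y$, because they vanish unless $2^{-1/2}\le|u|\le1$. Each factor in \eqref{W} therefore differs from $y'$ by at most $C$, and its derivative in $s$ has modulus at most $C(1+|y'|)$. Hence
$$
|dW/ds|\le C(1+|y'|^2)\qquad\mbox{and}\qquad |W|\ge\tfrac12|y'|^2-C,
$$
and \eqref{ineq} follows again.

By \eqref{ineq}, $\log(1+|W|)$ grows by at most $CL$ along $\gamma$. This proves the following lemma.

\begin{lemma}
\label{Wlemma}
If a solution of \eqref{ode} continues analytically along a curve of finite length in $D$, up to but not necessarily including an endpoint in $D$, then $W$ is bounded on that curve.
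\end{lemma}

\subsection{A regular system}

Let $p$ be either of $p^\pm$. For small $u\ne0$ put $v=pq$, so that $y'=p+v/p$. By \eqref{q},
$$
v'=\big(p_z+p_y(p+q)\big)q+p(r-p_yq)
=pr+\frac{p_z}{p}\,v+\frac{p_y}{p^2}\,v^2=:R(z,u,v).
$$
Also
$$
u'=-\tfrac12u^3y'=\frac{1}{u^{m-1}J},
\qquad\mbox{where}\quad
J(z,u,v)=\frac{-2}{u^{N+1}p\,(1+v/p^2)}.
$$
Let $z_0\in D$ and $\kappa\in\mathbb{C}$. By lemma \ref{plemma}, $u^{N+1}p$ is analytic and nonzero at $(z,u)=(z_0,0)$, and $r=O(u^{N+1})$. So the point $(z,u,v)=(z_0,0,\kappa)$ has a neighbourhood $G$ on which $R$ and $J$ are analytic and $J\ne0$. Taking $u$ as the independent variable, we obtain the system
\begin{equation}
\label{system}
\frac{dz}{du}=u^{m-1}J,\qquad \frac{dv}{du}=u^{m-1}JR,
\end{equation}
whose right sides are analytic on $G$.

\subsection{Proof of theorem \ref{main}, part 3}

Take a disc $D\subset\Omega$ centred at $z_0$, and discard an initial arc so that $\gamma\subset D$. By lemma \ref{Wlemma}, $W$ is bounded on $\gamma$.

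We first show that $y\to\infty$ as $s\to L$. Suppose that $y$ is bounded along some sequence $s_n\to L$. Then so are $\chi p^\pm$ and hence, by \eqref{W}, so is $y'$. Thus $(z,y,y')$ converges along a subsequence. By theorem \ref{cauchy}, for large $n$ in this subsequence the germ of $y$ at $s_n$ extends to a fixed disc about $z_0$. For large $n$ this disc contains the rest of $\gamma$, so $y$ is not singular at $z_0$, a contradiction.

Therefore $u\to0$, and $W=q^+q^-$ on a final arc. At each point of this arc one of $|q^+|$ and $|q^-|$ is at least $|\delta|/2$, so the other is at most $2|W|/|\delta|$. Since $|p^\pm/\delta|\to\frac12$, the smaller of $|p^+q^+|$ and $|p^-q^-|$ stays bounded. We can thus fix a sign and a sequence $s_n\to L$ along which the values $(z_n,u_n,v_n)$ of $(z,u,v)$ tend to a finite limit $(z_0,0,\kappa)$.

Apply theorem \ref{cauchy} to \eqref{system} at this point. For large $n$, the solution $(Z(u),V(u))$ that equals $(z_n,v_n)$ at $u_n$ is analytic on a fixed disc $|u|<\eta$, with its graph in $G$. Fix such an $n$, so large that $|u|<\eta$ on $\gamma$ for all $s\ge s_n$. At $z_n$ we have $u'\ne0$, so along our solution $z$ and $v$ are locally analytic functions of $u$ satisfying \eqref{system}. By uniqueness,
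$$
Z(u(z))=z
$$
near $z_n$, and this identity persists under analytic continuation along the rest of $\gamma$. Letting $s\to L$ gives $Z(0)=z_0$.

Since $dZ/du=u^{m-1}J$ and $J\neq0$, we can write $Z(u)-z_0=\phi(u)^m$ near $u=0$, where $\phi$ is analytic with a simple zero at $0$. Let $\psi$ be the local inverse of $\phi$. On a final arc of $\gamma$, the function $t=\phi(u(z))$ is a branch of $(z-z_0)^{1/m}$, and $y=\psi(t)^{-2}$. This is a convergent series of the form \eqref{series} with $c_0\ne0$, and $c_0$ satisfies \eqref{c0} by section \ref{sect-rec}.
\hfill$\Box$

\vskip 5mm

\noindent{\bf Proof of theorem \ref{main}, part 2}

Given $z_0$, $c_0$ and $\beta$, carry out the construction of section \ref{sect-elim} with this $\beta$ and with $\lambda(z_0)^{-2}=c_0$, and then set $\alpha=z_0$. Along the formal solution $Y$,
$$
z=z_0+t^m,\qquad u=U,\qquad v=p^*(Y'-p^*)=(pe)^*.
$$
All three are formal power series in $t$, and $v$ has no constant term, because $pe=O(u^{N-1})$. Let $t=T(u)$ be the formal inverse of $u=U$. The derivation of \eqref{system} used only equation \eqref{ode} and the rules of differentiation. So $z$ and $v$, re-expanded in $u$, form a formal power series solution of \eqref{system} with initial value $(z_0,0)$ at $u=0$. The system determines the coefficients of such a solution recursively, so it is the Taylor series of the analytic solution given by theorem \ref{cauchy}. Hence $T^m=z-z_0$ converges. So, in turn, do its root $T$, the inverse series $U$, and $Y=U^{-2}$.
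\hfill$\Box$

\section{Singularities at the end of infinite length curves}

\noindent{\bf Proof of theorem \ref{main}, part 4}

The length of $\gamma$ is infinite by part 3. Let $D\subset\Omega$ be any disc centred at $z_0$, and choose $z_1\in\gamma$ beyond which $\gamma$ stays in $D$. Suppose that the germ of $y$ at $z_1$ could be continued along every segment $[z_1,z]$ with $z\in D$. As $D$ is convex, these continuations would form a single analytic function on $D$. It would agree with $y$ along the rest of $\gamma$, and $y$ would not be singular at $z_0$. So on one of these segments the continuation meets a first singular point $z_2\in D$. Part 3, applied to $[z_1,z_2]$, shows that this singularity has the form \eqref{series}.
\hfill$\Box$

\section{Discussion}

The proof never requires the coefficients of $p^\pm$, but it is instructive to see them in one case. For the first Painlev\'e equation $y''=6y^2+z$, the choices $\lambda=\pm1$ and $\beta=0$ give
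$$
p^\pm=\mp\left(\frac{2}{u^3}+\frac{zu}{2}\right)-\frac{u^2}{2}.
$$
Thus $W=y'^2$ for $|y|\le1$, while for $|y|\ge2$,
$$
W=\left(y'^2-4y^3-2zy+\frac{y'}{y}\right)-\frac{z^2}{4y}+\frac{1}{4y^2}.
$$
The expression in brackets is the auxiliary function of the classical proofs. Its correction term $y'/y$ is needed only near the poles of $y$, and it causes difficulty only near the zeros. The cut-off keeps it in the first region and discards it in the second.

Each assumption in theorem \ref{main} has a single role in the proof of part 3. The formal series supply lemma \ref{plemma}, and the finite length of $\gamma$ allows \eqref{ineq} to be integrated. On a curve of infinite length, \eqref{ineq} shows only that $W$ grows at most exponentially in arc length. The argument therefore does not decide the question, raised in \cite{fh}, of whether the accumulation in part 4 actually occurs for some equation \eqref{ode}.

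\end{document}
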